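\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{A short proof of the Rosenthal inequality\\ for $\beta$-dependent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof, for every real $p>2$, of the Rosenthal-type maximal inequality of Dedecker and Merlev\`ede for bounded variation functions of a stationary $\beta$-dependent sequence. It rests on one pathwise estimate for the partial sums reflected at zero, and uses no martingale, no coupling and no earlier moment inequality. The random weight in the inequality is given by an explicit formula. We also recover the resulting bounds on the $\mathbb{L}^p$-integrated risk of kernel and piecewise polynomial density estimators.
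\end{abstract}

\section{Introduction}

This note has three purposes.

\begin{enumerate}
\item The first is to give a short proof of Proposition 2.1 of Dedecker and Merlev\`ede \cite{DM}. This is a Rosenthal-type inequality for the partial sums of $h(Y_i)$, where $h$ has bounded variation and $(Y_i)$ is $\beta$-dependent in the sense of \cite{DP,DP2}. It extends the work of Viennet \cite{V} on $\beta$-mixing sequences to a class where coupling is not available, and it removes the small loss incurred by the general inequalities of Merlev\`ede and Peligrad \cite{MP}. We keep all its features: the maximum of the partial sums, the true covariances in the leading term, and a remainder which involves at most two future variables and is weighted by $|h(Y_0)|$.

\item The second is to make the inequality explicit. We give a formula for the random variable $A_0(n,p)$ that occurs in it, and a version whose constant depends on $p$ only.

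\item The third is to recover the statistical results for which the inequality was designed, namely Propositions 3.1 and 4.1 of \cite{DM}. Both follow from one computation. The results of \cite{DM} for $p\leq 2$ do not use the inequality, and we do not revisit them.
\end{enumerate}

Let us compare the methods. The proof in \cite{DM}, which is the only one we know, approximates odd and even blocks by martingale differences. It applies Theorem 6 of \cite{MP} twice, at an auxiliary order $r>2p-2$, together with the maximal inequality of \cite{DR}. This gives a deviation bound with five terms, which are integrated one by one and then expressed through the dependence coefficients. A similar scheme is used in \cite{DM2} for $\alpha$-dependent sequences.

Here we work only with second moments of $(R_n-t)_+$, where $R_k=S_k-\min_{i\leq k}S_i$ is the reflected partial sum. Reflection takes care of the maximum. On blocks much shorter than $t$ the reflection does not affect $(R_k-t)_+$, so convexity bounds the increments of $(R_k-t)_+^2$ by a linear and a quadratic term in the block sums. Both terms are estimated by the same telescoping identity, which also produces the weight $|h(Y_0)|$. One integration in $t$ ends the proof.

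The ingredients have classical sources. The recursion for $R_k$ is that of Lindley \cite{L}. Telescoping proofs of maximal inequalities go back to Garsia \cite{G}, and Dedecker and Rio \cite[Proposition 1]{DR} used this approach to bound the second moment of the excess of the maximum over a level. Their inequality is the closest relative of our Proposition \ref{level}. A block length proportional to the level is used in \cite[Chapter 6]{Ri} and in \cite{DM,DM2}. The telescoping of covariances comes from the Lindeberg method for dependent variables \cite{Ri95}. That method is applied in \cite{DMR} to a test function vanishing below a level, with coefficients involving four future variables. Finally, we keep the probability of exceeding a lower level as a factor and absorb it at the end, as in good-$\lambda$ inequalities \cite{Bu}. No result of these papers is used in the proofs.

\section{The Rosenthal inequality}\label{sec:ros}

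Throughout, $(Y_i)_{i\in\Z}$ is a strictly stationary real-valued sequence, $\F_i=\sigma(Y_k,k\leq i)$, and $\E_i$ is the conditional expectation given $\F_i$, computed with a regular conditional distribution. The following coefficients are those of \cite{DP2,DM}.

\begin{Definition}\label{def}
For $t\in\R$, let $g_t(y)=\I_{y\leq t}-\p(Y_0\leq t)$. Put
\begin{align*}
b_i(k)&=\sup_{t\in\R}\big|\E_i(g_t(Y_k))\big|\,,\\
b_i(\ell,k)&=\sup_{s,t\in\R}\big|\E_i(g_t(Y_\ell)g_s(Y_k))-\E(g_t(Y_\ell)g_s(Y_k))\big|\,,
\end{align*}
and
\[
\beta_{1,Y}(k)=\E(b_0(k))\,,\qquad
\beta_{2,Y}(k)=\max\Big\{\beta_{1,Y}(k),\ \sup_{i>j\geq k}\E(b_0(i,j))\Big\}\,.
\]
\end{Definition}

We write $\|dh\|$ for the total variation of a function $h:\R\to\R$, and say that $h$ is $BV$ when it is finite. This is the variation norm of the measure $dh$ under the usual normalization that $h(y)$ lies between $h(y-)$ and $h(y+)$. The symbol $C_p$ stands for a constant depending only on $p$, whose value may change from line to line. Empty sums are zero.

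Given $p>2$ and $n\geq1$, define the non-negative $\F_0$-measurable variables
\begin{align}
B_q&=\sum_{k=q}^{n}\Big(b_0(k)+\frac1q\sum_{\ell=k+1}^{k+q-1}b_0(\ell,k)\Big)\qquad(q\geq1)\,,\label{defB}\\
A_0(n,p)&=\frac12\sum_{q=1}^{n}\big(q^{p-2}-(q-1)^{p-2}\big)B_q\,.\label{defA}
\end{align}
Since $\E(B_q)\leq2\sum_{k=q}^n\beta_{2,Y}(k)$, exchanging the sums gives
\begin{equation}\label{meanA}
\E(A_0(n,p))\leq\sum_{k=1}^nk^{p-2}\beta_{2,Y}(k)\,.
\end{equation}

\begin{Proposition}\label{main}
Let $p>2$ and $n\geq1$. Let $h$ be a $BV$ function, $X_i=h(Y_i)-\E(h(Y_i))$ and $S_k=X_1+\dots+X_k$. Then
\begin{multline}\label{ros1}
\E\Big(\max_{1\leq k\leq n}|S_k|^p\Big)\leq C_p\Big\{n^{p/2}\Big(\sum_{i=0}^{n-1}|\Cov(X_0,X_i)|\Big)^{p/2}\\
+n\|dh\|^{p-2}\E(X_0^2)+n\|dh\|^{p-1}\E\big(|X_0|A_0(n,p)\big)\Big\}\,.
\end{multline}
Consequently, if $Y_0$ is not almost surely constant,
\begin{multline}\label{ros2}
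\E\Big(\max_{1\leq k\leq n}|S_k|^p\Big)\leq C_p\Big\{n^{p/2}\Big(\sum_{i=0}^{n-1}|\Cov(X_0,X_i)|\Big)^{p/2}
+n\|dh\|^{p-1}\E\big(|h(Y_0)|A_0(n,p)\big)\\
+\frac{n\|dh\|^{p-1}}{\beta_{1,Y}(0)}\,\E(|h(Y_0)|)\sum_{k=0}^n(k+1)^{p-2}\beta_{2,Y}(k)\Big\}\,.
\end{multline}
\end{Proposition}

The proof is in Section \ref{sec:proof}. Inequalities \eqref{meanA} and \eqref{ros2} are Proposition 2.1 of \cite{DM}, with a constant independent of $n$ and $h$. (If $Y_0$ is constant, then $S_k=0$ and there is nothing to prove.)

\begin{Remark}\label{rem}
If $Y_0$ has a continuous distribution function $F$, then $b_0(0)=\max(F(Y_0),1-F(Y_0))$ and $\beta_{1,Y}(0)=3/4$. The constant in \eqref{ros2} then depends on $p$ only.

In \cite{DM} the factor $1/\beta_{1,Y}(0)$ is not displayed, since constants there are only required to be independent of $n$. It cannot be replaced by a constant that works for all laws. Indeed, take the $Y_i$ independent and Bernoulli of parameter $\varepsilon$, with $h=\I_{[1/2,\infty[}$ and $n=1$. Then $\beta_{2,Y}(1)=0$ and $\beta_{2,Y}(0)=2\varepsilon(1-\varepsilon)$. As $\varepsilon\to0$, the left side of \eqref{ros2} is equivalent to $\varepsilon$, whereas the right side without this factor is $O(\varepsilon^{p/2}+\varepsilon^2)$.
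\end{Remark}

\section{$\mathbb{L}^p$-integrated risk of density estimators}\label{sec:dens}

Suppose now that $Y_0$ has a density $f$. Write $\|\cdot\|_{p,\lambda}$ for the norm of $\mathbb{L}^p(\R,dx)$, and let
\[
V_{a,p,Y}(n)=\sum_{k=0}^n(k+1)^{p-2}\beta_{a,Y}(k)\,,\qquad a=1,2\,.
\]
Let $J$ be an interval, and let $H$ be a measurable function on $\R^2$, vanishing outside $J\times J$, such that for all $x,y$,
\[
\|dH(x,\cdot)\|\leq D\,,\qquad\int|H(x,z)|\,dz\leq L\,,\qquad\int|H(z,y)|\,dz\leq L\,.
\]

\begin{Proposition}\label{dens}
Let $f_n(x)=n^{-1}\sum_{k=1}^nH(x,Y_k)$. If $p>2$ and $\|f\I_J\|_{p,\lambda}<\infty$, then
\begin{multline*}
\E\int|f_n(x)-\E(f_n(x))|^p\,dx\leq
C_p\Big(\frac{DL}{n}\,\|f\I_J\|_{p,\lambda}^{\frac{p-2}{p-1}}\,V_{1,p,Y}(n)^{\frac1{p-1}}\Big)^{p/2}\\
+C_p\,\frac{D^{p-1}L}{n^{p-1}}\,V_{2,p,Y}(n)\,.
\end{multline*}
\end{Proposition}

\begin{Remark}[Kernel estimators]
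For an integrable $BV$ kernel $K$ and a bandwidth $h_n$, take $J=\R$ and $H(x,y)=h_n^{-1}K((x-y)/h_n)$. Then $D=\|dK\|/h_n$ and $L=\|K\|_{1,\lambda}$, and we obtain Proposition 3.1 of \cite{DM}.
\end{Remark}

\begin{Remark}[Piecewise polynomials]
Let $\rho_1,\dots,\rho_{r+1}$ be an orthonormal basis of the polynomials of degree at most $r$ on $]0,1]$, extended by zero, and let $\varphi_{i,j}(x)=\sqrt m\,\rho_i(mx-j+1)$. The projection estimator on $m$ equal cells is the sum of the $r+1$ estimators associated with $J=[0,1]$ and
\[
H_i(x,y)=\sum_{j=1}^m\varphi_{i,j}(x)\varphi_{i,j}(y)\,.
\]
For each $x$ at most one term is non-zero, so $D=m\|\rho_i\|_\infty\|d\rho_i\|$ and $L=\|\rho_i\|_\infty^2$ are admissible. Adding the bounds costs a factor $(r+1)^{p-1}$ and gives Proposition 4.1 of \cite{DM}.
\end{Remark}

\section{Proof of the result of Section \ref{sec:dens}}

The computation follows those of \cite{V} and \cite[Section 7]{DM}. Apply \eqref{ros2} to $h=H(x,\cdot)$, divide by $n^p$ and integrate in $x$. By \eqref{meanA} and Remark \ref{rem}, the last two terms contribute at most $C_pn^{1-p}D^{p-1}L\,V_{2,p,Y}(n)$.

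For the first term, let $T=\sum_{k=0}^{n-1}b_0(k)$ and $\tau(Y_0)=\E(T|Y_0)$. By Lemma \ref{bv} below,
\[
\sum_{k=0}^{n-1}|\Cov(H(x,Y_0),H(x,Y_k))|\leq D\,\E\big(|H(x,Y_0)|T\big)=D\int|H(x,y)|\tau(y)f(y)\,dy\,.
\]
The inequalities of Jensen and H\"older give
\begin{align*}
\int\Big(\int|H(x,y)|\tau(y)f(y)\,dy\Big)^{p/2}dx&\leq L^{p/2}\int_J(\tau(y)f(y))^{p/2}\,dy\\
&\leq L^{p/2}\,\|f\I_J\|_{p,\lambda}^{\frac{p(p-2)}{2(p-1)}}\,\big(\E(T^{p-1})\big)^{\frac{p}{2(p-1)}}\,.
\end{align*}
Since $0\leq b_0(k)\leq1$, the mean value theorem applied to the successive partial sums of $T$ shows that $T^{p-1}\leq(p-1)\sum_{k=0}^{n-1}(k+1)^{p-2}b_0(k)$. Hence $\E(T^{p-1})\leq(p-1)V_{1,p,Y}(n)$, and Proposition \ref{dens} follows. \qed

\section{Bounds for partial sums of bounded random variables}\label{sec:proof}

Subsection \ref{sub:level} contains the key estimate, which does not require stationarity. In Subsection \ref{sub:main} we integrate it to get Proposition \ref{main}.

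\subsection{An inequality at a fixed level}\label{sub:level}

Let $\xi_1,\dots,\xi_n$ be centered random variables, adapted to a filtration $(\F_k)$, with $|\xi_k|\leq1$. Set $\xi_k=0$ for the other $k\in\Z$, and let
\[
S_k=\sum_{i\leq k}\xi_i\,,\qquad S^*=\max_k|S_k|\,,\qquad R_k=\max_{i\leq k}(S_k-S_i)\,,\qquad
v=\sum_{k,\ell=1}^n|\Cov(\xi_k,\xi_\ell)|\,.
\]

\begin{Proposition}\label{level}
For every integer $q\geq1$ and every real $t\geq q-1$,
\begin{equation}\label{eq:level}
\E\big((R_n-t)_+^2\big)\leq4v\,\p(2S^*>t-3q)+\Delta_q\,,
\end{equation}
where
\[
\Delta_q=\sum_{i=1}^n\sum_{k=i+q+1}^n\E\Big(|\xi_i|\Big\{2|\E_i(\xi_k)|+\frac8q\sum_{\ell=k}^{k+q-1}\big|\E_i(\xi_k\xi_\ell)-\E(\xi_k\xi_\ell)\big|\Big\}\Big)\,.
\]
\end{Proposition}

\begin{proof}
The process $(R_k)$ is adapted, vanishes for $k\leq0$, is constant for $k\geq n$, and satisfies $0\leq R_k\leq2S^*$. For $m<k$,
\begin{equation}\label{lindley}
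R_k=\max\Big\{R_m+S_k-S_m\,,\ \max_{m<i\leq k}(S_k-S_i)\Big\}\,.
\end{equation}
In particular $R_k=(R_{k-1}+\xi_k)_+$, so that
\begin{equation}\label{step}
|R_k-R_{k-1}|\leq|\xi_k|\leq1\,.
\end{equation}

\emph{Step 1: a pathwise bound.} For $j\in\Z$, put
\[
U_j=S_{jq}-S_{(j-1)q}\,,\qquad W_j=(R_{jq}-t)_+\,,\qquad\delta_j=W_j-W_{j-1}\,,\qquad I_j=\I_{R_{(j-2)q}>t-2q}\,.
\]
Take $m=(j-1)q$ and $k=jq$ in \eqref{lindley}. The inner maximum is at most $q-1\leq t$, and therefore
\[
W_j=(R_{(j-1)q}+U_j-t)_+\,.
\]
It follows that $|\delta_j|\leq|U_j|$ and, by convexity of $u\mapsto(u-t)_+^2$,
\[
W_j^2-W_{j-1}^2\leq2W_jU_j=2W_{j-2}U_j+2\delta_{j-1}U_j+2\delta_jU_j\,.
\]
If $\delta_j\neq0$, then $R_{jq}$ or $R_{(j-1)q}$ exceeds $t$, so $I_j=I_{j+1}=1$ by \eqref{step}. Thus
\[
2\delta_jU_j\leq2I_jU_j^2\qquad\text{and}\qquad2\delta_{j-1}U_j\leq I_{j-1}U_{j-1}^2+I_jU_j^2\,.
\]
Summing over $1\leq j\leq N=\lceil n/q\rceil$, with $W_0=U_0=0$, we get
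\begin{equation}\label{path}
(R_n-t)_+^2\leq\sum_{j=1}^N\big(2W_{j-2}U_j+4I_jU_j^2\big)\,.
\end{equation}

\emph{Step 2: expectations.} Let $\phi$ be a $\kappa$-Lipschitz function and $V$ a bounded random variable. Since $\phi(R_0)$ is constant, telescoping and \eqref{step} give
\begin{equation}\label{tel}
\begin{split}
\Cov(\phi(R_m),V)&=\sum_{i=1}^m\E\Big(\big(\phi(R_i)-\phi(R_{i-1})\big)\big(\E_i(V)-\E(V)\big)\Big)\\
&\leq\kappa\sum_{i=1}^m\E\big(|\xi_i|\,|\E_i(V)-\E(V)|\big)\,.
\end{split}
\end{equation}
We use this twice, with $m=(j-2)q$. The choice $\phi(u)=(u-t)_+$, $V=U_j$ yields
\[
\E(W_{j-2}U_j)\leq\sum_{i=1}^{(j-2)q}\E\big(|\xi_i|\,|\E_i(U_j)|\big)\,.
\]
Next take $\phi(u)=\min\{1,(u-t+3q)_+/q\}$ and $V=U_j^2$. This function is $(1/q)$-Lipschitz and satisfies $\I_{u>t-2q}\leq\phi(u)\leq\I_{u>t-3q}$. Since $R_m\leq 2S^*$,
\[
\E(I_jU_j^2)\leq\E\big(\phi(R_m)U_j^2\big)\leq\p(2S^*>t-3q)\,\E(U_j^2)+\frac1q\sum_{i=1}^{(j-2)q}\E\big(|\xi_i|\,|\E_i(U_j^2)-\E(U_j^2)|\big)\,.
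\]
Insert these two bounds in \eqref{path}, and note that $\sum_j\E(U_j^2)\leq v$. Finally, expand $U_j$ and $U_j^2$ in terms of the $\xi_k$ and of the products $\xi_k\xi_\ell$ with $k\leq\ell$, each product occurring at most twice. Every $k$ belongs to exactly one block $](j-1)q,jq]$, and the indices that occur satisfy $k>i+q$ and $\ell<k+q$. Hence the remaining terms add up to at most $\Delta_q$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}\label{sub:main}

We first pass from indicators to $BV$ functions. The following lemma is standard (compare \cite{DP} and \cite[Lemma 35]{MP}), and we include its proof.

\begin{Lemma}\label{bv}
Let $h$ be $BV$ and $X_k=h(Y_k)-\E(h(Y_k))$. Then $|X_k|\leq\|dh\|$ and, almost surely, for $i\leq k<\ell$,
\begin{align*}
|\E_i(X_k)|&\leq\|dh\|\,b_i(k)\,,\\
|\E_i(X_kX_\ell)-\E(X_kX_\ell)|&\leq\|dh\|^2\,b_i(\ell,k)\,,\\
|\E_i(X_k^2)-\E(X_k^2)|&\leq2\|dh\|^2\,b_i(k)\,.
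\end{align*}
\end{Lemma}

\begin{proof}
Let $\bar h=h-\E(h(Y_0))$. Clearly $|\bar h|\leq\|dh\|$. Write $h=h_1-h_2$, where $h_1,h_2$ are non-decreasing and their oscillations add up to $\|dh\|$. For $a=1,2$,
\[
h_a(y)=\sup h_a-\int_{\inf h_a}^{\sup h_a}\I_{h_a(y)\leq s}\,ds\,.
\]
Thus $\bar h$ is the integral of the functions $\I_{h_a\leq s}-\p(h_a(Y_0)\leq s)$ against a signed measure $\mu$ of norm $\|dh\|$. As $h_a$ is non-decreasing, each of these functions is a bounded pointwise limit of functions $g_t$. They may therefore be included in the suprema of Definition \ref{def} without changing them. Integrating against $\mu$ and $\mu\otimes\mu$ gives the first two displayed bounds. The third is the first one applied to $\bar h^2$, whose variation is at most $2\|dh\|^2$.
\end{proof}

We now prove \eqref{ros1}. It is trivial if $\|dh\|=0$, so by homogeneity we assume $\|dh\|=1$. Write $A_0=A_0(n,p)$, and apply Proposition \ref{level} with $\xi_k=X_k$ for $1\leq k\leq n$. By Lemma \ref{bv}, the expression in braces in $\Delta_q$ is at most
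\[
\Big(2+\frac{16}{q}\Big)b_i(k)+\frac8q\sum_{\ell=k+1}^{k+q-1}b_i(\ell,k)\,.
\]
Stationarity and \eqref{defB} then give $\Delta_q\leq18\,n\,\E(|X_0|B_q)$.

For $t>0$, choose $q=\lceil t/6\rceil$. Then $t\geq q-1$ and $t-3q>t/2-3$, so \eqref{eq:level} implies
\begin{equation}\label{atlevel}
\E\big((R_n-t)_+^2\big)\leq4v\,\p(4S^*+6>t)+18\,n\,\E\big(|X_0|B_{\lceil t/6\rceil}\big)\,.
\end{equation}
We integrate this against $(p-2)t^{p-3}\,dt$ on $]0,\infty[$. For $u\geq0$,
\[
(p-2)\int_0^\infty(u-t)_+^2\,t^{p-3}\,dt=\frac{2u^p}{p(p-1)}\,.
\]
Moreover the interval $]6(q-1),6q]$ has mass $6^{p-2}(q^{p-2}-(q-1)^{p-2})$, and $B_q=0$ for $q>n$. In view of \eqref{defA}, we obtain
\begin{equation}\label{integrated}
\frac{2}{p(p-1)}\,\E(R_n^p)\leq4v\,\E\big((4S^*+6)^{p-2}\big)+6^p\,n\,\E(|X_0|A_0)\,.
\end{equation}
Replacing $h$ by $-h$, the same bound holds for $R_n'=\max_kS_k-S_n$. Since $S_0=0$, we have $S^*\leq\max_kS_k-\min_kS_k=R_n+R_n'$. Therefore
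\[
\E\big((S^*)^p\big)\leq C_p\Big\{v\,\E\big((S^*)^{p-2}\big)+v+n\,\E(|X_0|A_0)\Big\}\,.
\]
For $c,u\geq0$ one has $cu^{p-2}\leq\frac12u^p+(2c)^{p/2}$, as is seen by comparing $u^2$ with $2c$. Take $c=C_pv$ and $u=S^*$. Since $S^*\leq n$, the term $\frac12\E((S^*)^p)$ is finite and can be moved to the left, which gives
\begin{equation}\label{last}
\E\big((S^*)^p\big)\leq C_p\Big\{v^{p/2}+v+n\,\E(|X_0|A_0)\Big\}\,.
\end{equation}
For the first term of \eqref{last}, we use $v\leq2n\sum_{i=0}^{n-1}|\Cov(X_0,X_i)|$. For the second, Lemma \ref{bv} gives $|\Cov(X_0,X_k)|\leq\E(|X_0|b_0(k))$, and $\sum_{k=1}^nb_0(k)=B_1\leq2A_0$. Hence
\[
v\leq n\,\E(X_0^2)+4n\,\E(|X_0|A_0)\,.
\]
This proves \eqref{ros1}.

It remains to deduce \eqref{ros2}. We have $\E(X_0^2)=\E(h(Y_0)X_0)\leq\|dh\|\,\E|h(Y_0)|$ and $|X_0|\leq|h(Y_0)|+\E|h(Y_0)|$. So the last two terms of \eqref{ros1} add up to at most
\[
n\|dh\|^{p-1}\Big\{\E\big(|h(Y_0)|A_0\big)+\E(|h(Y_0)|)\big(1+\E(A_0)\big)\Big\}\,.
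\]
If $Y_0$ is not almost surely constant, then $0<\beta_{1,Y}(0)\leq1$. Together with $\beta_{1,Y}(0)\leq\beta_{2,Y}(0)$ and \eqref{meanA}, this gives
\[
1+\E(A_0)\leq\frac1{\beta_{1,Y}(0)}\sum_{k=0}^n(k+1)^{p-2}\beta_{2,Y}(k)\,,
\]
and \eqref{ros2} follows. \qed

\begin{thebibliography}{99}
\bibitem{Bu} D. L. Burkholder (1973), Distribution function inequalities for martingales, \emph{Ann. Probab.} \textbf{1} 19--42.
\bibitem{DM} J. Dedecker and F. Merlev\`ede (2016), Density estimation for $\beta$-dependent sequences, arXiv:1605.05055. (Our references follow the numbering of this version.)
\bibitem{DM2} J. Dedecker and F. Merlev\`ede (2016), A deviation bound for $\alpha$-dependent sequences with applications to intermittent maps, arXiv:1601.05567.
\bibitem{DMR} J. Dedecker, F. Merlev\`ede and E. Rio (2023), Deviation inequalities for dependent sequences with applications to strong approximations, arXiv:2307.02255.
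\bibitem{DP} J. Dedecker and C. Prieur (2005), New dependence coefficients. Examples and applications to statistics, \emph{Probab. Theory Related Fields} \textbf{132} 203--236.
\bibitem{DP2} J. Dedecker and C. Prieur (2007), An empirical central limit theorem for dependent sequences, \emph{Stochastic Process. Appl.} \textbf{117} 121--142.
\bibitem{DR} J. Dedecker and E. Rio (2000), On the functional central limit theorem for stationary processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{36} 1--34.
\bibitem{G} A. M. Garsia (1965), A simple proof of E. Hopf's maximal ergodic theorem, \emph{J. Math. Mech.} \textbf{14} 381--382.
\bibitem{L} D. V. Lindley (1952), The theory of queues with a single server, \emph{Proc. Cambridge Philos. Soc.} \textbf{48} 277--289.
\bibitem{MP} F. Merlev\`ede and M. Peligrad (2013), Rosenthal-type inequalities for the maximum of partial sums of stationary processes and examples, \emph{Ann. Probab.} \textbf{41} 914--960.
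\bibitem{Ri95} E. Rio (1995), About the Lindeberg method for strongly mixing sequences, \emph{ESAIM Probab. Statist.} \textbf{1} 35--61.
\bibitem{Ri} E. Rio (2000), Th\'eorie asymptotique des processus al\'eatoires faiblement d\'ependants, \emph{Math\'ematiques et Applications} \textbf{31}, Springer-Verlag, Berlin.
\bibitem{V} G. Viennet (1997), Inequalities for absolutely regular sequences: application to density estimation, \emph{Probab. Theory Related Fields} \textbf{107} 467--492.
\end{thebibliography}

\end{document}
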